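# The structure of two-sided skew braces: a Magnus embedding and sharp derived length bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trappeniers proved that every two-sided skew brace is an extension of a weakly trivial skew brace by a radical ring. This condition is necessary but not sufficient. We strengthen it to a characterization: the two-sided skew braces are exactly the quotients of sub-skew braces of products of a trivial skew brace, an almost trivial skew brace, and an affine skew brace built from a radical algebra. We prove this by determining the free two-sided skew braces explicitly, in terms of free groups and noncommutative rational power series. They turn out to be residually finite and to have solvable word problem. We also show that Trappeniers' bound $n+1$ on the additive derived length is attained for every multiplicative derived length $n$, and that for finite two-sided skew braces it drops to $\max(2,n)$ modulo the hypercentre.

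## 1. Introduction

A *skew brace* is a set $A$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. It is *two-sided* if also $(a+b)\circ c=a\circ c-c+b\circ c$.

A group $G$ gives two examples with $g\circ h=gh$. They are the *trivial* skew brace $\mathrm{Triv}(G)$, where $g+h=gh$, and the *almost trivial* skew brace $\mathrm{opTriv}(G)$, where $g+h=hg$. The two-sided skew braces with abelian additive group are the Jacobson radical rings, with $a\circ b=a+b+ab$ [13].

Put
$$a*b=-a+a\circ b-b,\qquad a*_{\rm op}b=-b+a\circ b-a .$$
Let $A^2$ and $A^2_{\rm op}$ be the additive subgroups generated by all $a*b$ and by all $a*_{\rm op}b$, respectively.

### Known results

The general structure theorem is due to Trappeniers [14, Lemma 4.1, Theorem 4.3, Corollary 4.4]. In a two-sided skew brace, $A^2$ and $A^2_{\rm op}$ centralize each other additively. Hence $A^2\cap A^2_{\rm op}$ is a radical ring. The quotient by it is *weakly trivial*, that is, it embeds in the product of a trivial and an almost trivial skew brace. Not every such extension is two-sided [14, Example 4.5].

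Trappeniers deduced that if $(A,\circ)$ is soluble of derived length $n$, then $(A,+)$ has derived length at most $n+1$ [14, Theorem 4.11]. This improved a result of Nasybullov [10]. Without two-sidedness there is no bound [8].

More recently, Damele [3] showed that a finite perfect two-sided skew brace is a central product of a trivial and an almost trivial one. Damele and Ercan [4] showed that a finite two-sided skew brace is soluble if and only if either of its groups is.

As for free objects, Orza [11] gave a construction of the free skew brace. Letourmy [7] described the free skew braces with abelian multiplicative group by means of rational functions. Skew braces with abelian multiplicative group form a subvariety of the two-sided ones.

### New results

Let $Q$ be an abelian group, written multiplicatively. Let $S$ be an associative $\mathbb ZQ$-algebra which is a Jacobson radical ring, so that $1+S$ is a group in the unitization of $S$. The *affine skew brace* $\mathrm{Aff}(S,Q)$ is the set $(1+S)\times Q$ with operations
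$$(x,t)+(y,u)=(x+t(y-1),\,tu),\qquad (x,t)\circ(y,u)=(xy,\,tu).$$
Its additive group is $S\rtimes Q$. For $Q=1$ it is the radical ring $S$.

**Theorem A.** *A skew brace is two-sided if and only if it is a quotient of a sub-skew brace of*
$$\mathrm{Triv}(G)\times\mathrm{opTriv}(G)\times\mathrm{Aff}(S,Q)$$
*for some group $G$, abelian group $Q$ and radical $\mathbb ZQ$-algebra $S$.*

Trappeniers' structure theorem comes from one identity valid in these three factors, namely that $a*b$ and $c*_{\rm op}d$ commute additively. Theorem A says that *every* identity valid in the three families holds in all two-sided skew braces. We show in Section 7 that no factor can be omitted, that radical rings cannot replace the affine factor, and that quotients are needed.

Theorem A follows from a description of the free objects. Fix an index set $X$ and use the following notation.

- $F$ is the free two-sided skew brace on $f_i$ $(i\in X)$.
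- $\Gamma$ is the free group on $\gamma_i$ $(i\in X)$.
- $Q=\Gamma/\Gamma'$, $\ t_i=\gamma_i\Gamma'$, $\ k=\mathbb ZQ$ and $\tau_i=t_i-1$.
- $\widehat S$ is the radical $k$-algebra of formal power series without constant term in noncommuting variables $z_i$ $(i\in X)$.

Suppose that $X$ is finite. For a family $H=(H_i)_{i\in X}$ of $m\times m$ matrices over $k$, write $H(z)=\sum H_iz_i$ and $H(\tau)=\sum H_i\tau_i$. Call $H$ *admissible* if $1-H(\tau)\in \mathrm{GL}_m(k)$. Let $\mathcal R$ be the set of all series
$$\alpha\,(1-H(z))^{-1}\beta ,$$
where $H$ is admissible of any size, $\alpha$ is a row over $k$ and $\beta$ is a column over $k$.

Let $(v_i)$ be the standard basis of $k^X$. Define homomorphisms from $\Gamma$ to the units of the triangular $k$-algebra $T=\begin{pmatrix}k&k^X\\0&k\end{pmatrix}$ by
$$\mu(\gamma_i)=\begin{pmatrix}t_i&v_i\\0&1\end{pmatrix},\qquad \nu(\gamma_i)=\begin{pmatrix}1&v_i\\0&t_i\end{pmatrix}.$$
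For $x=\alpha(1-H(z))^{-1}\beta\in\mathcal R$, let $x[\mu]\in T$ be the result of substituting $\mu(\gamma_i)-1$ for $z_i$ in this expression. Define $x[\nu]$ similarly. We shall see that these elements are well defined.

**Theorem B.** *For every set $X$, the homomorphism*
$$\Phi:F\to \mathrm{Triv}(\Gamma)\times\mathrm{opTriv}(\Gamma)\times\mathrm{Aff}(\widehat S,Q),\qquad f_i\mapsto\bigl(\gamma_i,\gamma_i,(1+z_i,t_i)\bigr),$$
*is injective. If $X$ is finite, its image is*
$$\bigl\{(g,h,(x,t)) : x\in\mathcal R,\ \ x[\mu]=\mu(g),\ \ x[\nu]=\nu(h),\ \ t=g\Gamma'\bigr\}.$$

**Corollary C.** *It is decidable whether a given identity holds in all two-sided skew braces. For every prime $p$, the homomorphisms from a free two-sided skew brace to finite two-sided skew braces of $p$-power order separate points.*

The last theorem concerns the bound $n+1$. The *centre* of $A$ is the ideal
$$Z(A)=\{z: z+a=a+z=a\circ z=z\circ a\text{ for all }a\in A\}.$$
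For finite $A$, the *hypercentre* $Z_\infty(A)$ is the last term of the corresponding upper central series.

**Theorem D.**

1. *Let $A$ be a finite two-sided skew brace. Then $(A/Z_\infty(A),+)$ lies in the variety of groups generated by $(A,\circ)$ and the metabelian groups. In particular, if $(A,\circ)$ has derived length $n$, then $(A/Z_\infty(A),+)$ has derived length at most $\max(2,n)$.*
2. *For every $n\ge1$ and every prime $p$, there is a two-sided skew brace of $p$-power order whose multiplicative group has derived length $n$ and whose additive group has derived length $n+1$.*

The $2$ in part 1 is necessary, because of the skew brace with additive group $S_3$ and multiplicative group $C_6$. I do not know whether part 1 extends to infinite skew braces.

**Sources of the methods.** The proofs use Trappeniers' commutation lemma. The linearization in Section 3 adapts the Magnus and Kaloujnine–Krasner embeddings of group theory. The matrix constructions in Lemma 4.2 and the zero test in Corollary C are standard in Schützenberger's theory of rational series [2]. Proposition 4.3 is in the spirit of the embeddings of Cohn localizations into power series rings in [5, 1], but is proved here directly. Constructions of semidirect type such as $\mathrm{Aff}(S,Q)$ are known (compare [15, Theorem 4.1]); the new point is that this one suffices.

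## 2. Preliminaries

Two group structures with a common identity $0$ form a two-sided skew brace exactly when
$$a\circ(b-c+d)=a\circ b-a\circ c+a\circ d,\qquad (b-c+d)\circ a=b\circ a-c\circ a+d\circ a. \tag{1}$$
In $\mathrm{Aff}(S,Q)$ we have
$$(x,t)-(y,u)+(w,v)=\bigl(x+tu^{-1}(w-y),\ tu^{-1}v\bigr).$$
The elements of $Q$ are central scalars, so (1) holds. Thus $\mathrm{Aff}(S,Q)$ is a two-sided skew brace.

Let $A$ be two-sided. The maps
$$\lambda_a(b)=-a+a\circ b,\qquad \rho_a(b)=b\circ a-a$$
are automorphisms of $(A,+)$, with $\lambda_{a\circ b}=\lambda_a\lambda_b$ and $\rho_{a\circ b}=\rho_b\rho_a$. By (1), conjugations in $(A,\circ)$ are automorphisms of the skew brace.

An *ideal* is an additive subgroup invariant under all $\lambda_a$ and under all additive and multiplicative conjugations. All these maps are additive automorphisms. Hence *a characteristic subgroup of the additive group of an ideal is an ideal*.

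Throughout we write
$$I=A^2,\qquad J=A^2_{\rm op},\qquad P=I+J .$$
Then $I$ is the least ideal with trivial quotient, and $J$ is the least ideal with almost trivial quotient [14, Section 2]. So $P$ is the least ideal whose quotient is the trivial skew brace on an abelian group.

Reversing the addition of $A$ gives a two-sided skew brace $A_{\rm op}$. It has the same ideals and centre as $A$, with the roles of $I$ and $J$ exchanged.

Inside a skew brace, commutators and derived subgroups such as $I'$ refer to the additive group unless stated otherwise. Trappeniers' lemma [14, Lemma 4.1] states that
$$[I,J]=0. \tag{2}$$
Consequently $P'=I'+J'$, and $I\cap J$ is central in $(P,+)$.

## 3. The enveloping algebra

Let $A$ be any two-sided skew brace. In this section $Q$ is the abelian group $A/P$, written multiplicatively, $t_a$ is the image of $a$ in $Q$, and $k=\mathbb ZQ$. Thus $t_{a+b}=t_{a\circ b}=t_at_b$.

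A *representation* of $A$ in a unital $k$-algebra is a map $a\mapsto x_a$ with
$$x_0=1,\qquad x_{a\circ b}=x_ax_b,\qquad x_{a+b}=x_a+t_a(x_b-1). \tag{3}$$
These rules imply
$$x_{-a}=1-t_a^{-1}(x_a-1),\qquad x_{a-b+c}=x_a+t_at_b^{-1}(x_c-x_b).$$

There is a universal representation. Take the group algebra of $(A,\circ)$ over $k$, with basis $e_a$ $(a\in A)$, and consider the elements
$$N(a,b,c)=e_{a-b+c}-e_a-t_at_b^{-1}(e_c-e_b).$$
By (1), $e_dN(a,b,c)=N(d\circ a,d\circ b,d\circ c)$, and similarly on the right. So their $k$-span is a two-sided ideal.

Let $R(A)$ be the quotient algebra, and let $x_a$ be the image of $e_a$. The $x_a$ span $R(A)$ over $k$ and satisfy (3). Every representation of $A$ is obtained from this one by a unique $k$-algebra homomorphism.

**Lemma 3.1.** *In $R(A)$ the following hold.*

1. *For $u\in P$, we have $x_u=1$ if and only if $u\in P'$.*
2. *The set $M=\{x_u-1:u\in P\}$ is an ideal contained in the Jacobson radical.*
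3. *For all $a,b\in A$,*
$$x_{a*b}-1=t_a^{-1}(x_a-t_a)(x_b-1),\qquad x_{a*_{\rm op}b}-1=t_b^{-1}(x_a-1)(x_b-t_b).$$

*Proof.* Put $d(a)=x_a-1$. Then $d(a+b)=d(a)+t_ad(b)$ and $d(-a)=-t_a^{-1}d(a)$. In particular, $d$ is additive on $P$.

(1) Additivity gives $d(P')=0$. For the converse, let $V$ be the abelian group of all functions $Q\to (P/P',+)$. It is a $k$-module via $(tf)(q)=f(qt)$.

Choose a set-theoretic section $s:Q\to A$ with $s(1)=0$, and define $\partial:A\to V$ by
$$(\partial a)(q)=s(q)+a-s(qt_a)+P'.$$
Then $\partial(a+b)=\partial a+t_a\partial b$, and hence $\partial(a-b+c)=\partial a+t_at_b^{-1}(\partial c-\partial b)$. So the $k$-linear map $e_a\mapsto\partial a$ kills every $N(a,b,c)$ and factors through $R(A)$.

If $u\in P$ and $x_u=1=x_0$, it follows that $\partial u=\partial0=0$. Evaluating at $q=1$ gives $u\in P'$.

(2) The set $M=d(P)$ is an additive subgroup. For $a\in A$ and $u\in P$ we have
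$$t_ad(u)=d(a+u-a),\qquad x_ad(u)=d(a\circ u-a),\qquad d(u)x_a=d(u\circ a-a).$$
The three arguments on the right lie in $P$, so $M$ is an ideal. Every element $x_u$ of $1+M$ is a unit, so $M$ lies in the Jacobson radical.

(3) We compute
$$d(-a+a\circ b-b)=t_a^{-1}\bigl(d(a\circ b)-d(a)\bigr)-d(b)=t_a^{-1}x_a(x_b-1)-(x_b-1).$$
Likewise $d(-b+a\circ b-a)=t_b^{-1}(x_a-1)x_b-(x_a-1)$. ∎

## 4. The enveloping algebra of a free two-sided skew brace

Now take $A=F$, with $X$ finite. By the universal properties of $I$, $J$ and $P$,
$$F/I=\mathrm{Triv}(\Gamma),\qquad F/J=\mathrm{opTriv}(\Gamma),\qquad F/P=\mathrm{Triv}(\Gamma/\Gamma'). \tag{4}$$
So $Q$ and $k$ have the same meaning as in Theorem B. The ring $k$ is a Laurent polynomial ring over $\mathbb Z$ in finitely many variables, hence a Noetherian domain.

Put $R=R(F)$ and $y_i=x_{f_i}-1$. Lemma 3.1(3) gives
$$(y_i-\tau_i)y_j\in M,\qquad y_i(y_j-\tau_j)\in M. \tag{5}$$

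We use three $k$-algebra homomorphisms out of $R$.

- The representations $a\mapsto1$ and $a\mapsto t_a$ give $\varepsilon_0,\varepsilon_1:R\to k$, with $\varepsilon_0(y_i)=0$ and $\varepsilon_1(y_i)=\tau_i$.
- The third component $F\to\mathrm{Aff}(\widehat S,Q)$ of $\Phi$ has second coordinate $a\mapsto t_a$, so its first coordinate is a representation. This gives $\varphi:R\to k\oplus\widehat S$ with $\varphi(y_i)=z_i$.

The main step of the paper is to prove that $\varphi$ is injective. Write $H(y)=\sum H_iy_i$.

**Lemma 4.1.** *The matrix $1-H(y)$ is invertible over $R$ if and only if $H$ is admissible.*

*Proof.* Necessity follows by applying $\varepsilon_1$. Conversely, put $C=(1-H(\tau))^{-1}$. Since $C-1=H(\tau)C=CH(\tau)$, we have
$$(1-H(y))(1+CH(y))=1-\sum_{i,j}H_iCH_j\,(y_i-\tau_i)y_j, \tag{6}$$
$$(1+H(y)C)(1-H(y))=1-\sum_{i,j}H_iCH_j\,y_i(y_j-\tau_j).$$
By (5) and Lemma 3.1(2), both right sides are congruent to the identity matrix modulo the Jacobson radical. They are therefore invertible. So $1-H(y)$ has a right inverse and a left inverse. ∎

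**Lemma 4.2.** *Every element of $R$ has the form $\alpha(1-H(y))^{-1}\beta$, with $H$ admissible and $\alpha,\beta$ a row and a column over $k$.*

*Proof.* Call a square matrix $L=L_0+\sum L_iy_i$ a *pencil* if $L_0$ and the $L_i$ have entries in $k$. Let $\mathcal L$ be the set of elements $\alpha L^{-1}\beta$, where $L$ is a pencil invertible over $R$ and $\alpha,\beta$ have entries in $k$.

The set $\mathcal L$ contains $k$. It contains $y_i$, which is an entry of the inverse of $\begin{pmatrix}1&-y_i\\0&1\end{pmatrix}$. Block diagonal pencils show that it is closed under sums.

It is closed under products. Indeed, given $\alpha L^{-1}\beta$ and $\tilde\alpha\tilde L^{-1}\tilde\beta$, the pencil
$$\begin{pmatrix}L&-\beta\tilde\alpha\\0&\tilde L\end{pmatrix}$$
is invertible, and the upper right block of its inverse is $L^{-1}\beta\tilde\alpha\tilde L^{-1}$.

If $r=\alpha L^{-1}\beta$ is a unit of $R$, then the pencil $\begin{pmatrix}L&\beta\\ \alpha&0\end{pmatrix}$ is invertible, since its Schur complement is $-r$. The bottom right entry of its inverse is $-r^{-1}$. So $r^{-1}\in\mathcal L$.

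By (3), the set $\{a\in F:x_a\in\mathcal L\}$ is therefore a sub-skew brace. It contains the $f_i$, so it equals $F$. Hence $\mathcal L=R$.

Finally, if a pencil $L$ is invertible, then so is $L_0=\varepsilon_0(L)$. With $H_i=-L_0^{-1}L_i$ we have $L^{-1}=(1-H(y))^{-1}L_0^{-1}$, and $H$ is admissible by Lemma 4.1. ∎

**Proposition 4.3.** *The map $\varphi$ is an isomorphism from $R$ onto $\mathcal R$.*

*Proof.* Lemmas 4.1 and 4.2 give $\varphi(R)=\mathcal R$.

Suppose that $\varphi(r)=0$. Write $r=\alpha(1-H(y))^{-1}\beta$, with $H$ admissible of size $m$. For a word $w=i_1\cdots i_l$ in $X$, possibly empty, put $H_w=H_{i_1}\cdots H_{i_l}$. The coefficient of $z_{i_1}\cdots z_{i_l}$ in $\varphi(r)$ is $\alpha H_w\beta$. So all these elements vanish.

Let $U\subseteq k^m$ be the $k$-span of the columns $H_w\beta$. Then
$$\beta\in U,\qquad H_iU\subseteq U,\qquad \alpha U=0 .$$
Since $k$ is Noetherian, $U$ is finitely generated. By the Cayley–Hamilton theorem, $C=(1-H(\tau))^{-1}$ is a polynomial in $H(\tau)$ over $k$. Hence $CU\subseteq U$.

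Let $W=UR$ be the right $R$-submodule of $R^m$ generated by $U$. It is finitely generated, and $\alpha W=0$. Left multiplication by $1-H(y)$ is an automorphism $\theta$ of the right $R$-module $R^m$. For $u\in U$ the entries of $u$ are central in $R$, so
$$\theta(u)=u-\sum_i(H_iu)y_i\in W .$$
Thus $\theta(W)$ is a submodule of $W$.

For $u\in U$, the column $u+\sum_j(CH_ju)y_j$ lies in $W$. By (6) and (5),
$$\theta\Bigl(u+\sum_j(CH_ju)y_j\Bigr)=u-\sum_{i,j}(H_iCH_ju)(y_i-\tau_i)y_j\ \in\ u+WM .$$
Therefore $W=\theta(W)+WM$. As $M$ lies in the Jacobson radical, Nakayama's lemma gives $W=\theta(W)$.

It follows that $\theta^{-1}(\beta)\in W$, and so $r=\alpha\,\theta^{-1}(\beta)=0$. ∎

**Lemma 4.4.** $\ker\varepsilon_0\cap\ker\varepsilon_1=M$.

*Proof.* Both maps clearly kill $M$.

Every $a\in F$ is the sum of an element of $P$ and an additive word in the $f_i$. So (3) gives $x_a-1\in M+\sum ky_i$. Thus each $r\in R$ is congruent modulo $M$ to some $c+\sum c_iy_i$ with $c,c_i\in k$.

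If $\varepsilon_0(r)=\varepsilon_1(r)=0$, then $c=0$ and $\sum c_i\tau_i=0$. The $\tau_i$ form a regular sequence in $k$, so all relations among them are generated by the Koszul relations. Hence $\sum c_iy_i$ is a $k$-linear combination of the elements $\tau_iy_j-\tau_jy_i$. These lie in $M$, since $\tau_iy_j\equiv y_iy_j\equiv\tau_jy_i$ modulo $M$ by (5). ∎

## 5. Proofs of Theorems A and B and Corollary C

### Injectivity of $\Phi$

Each element of $F$ lies in the sub-skew brace generated by the $f_i$ with $i$ in some finite set $X_0$. This sub-skew brace is a retract of $F$ and is free on those generators. The target of $\Phi$ for $X_0$ embeds in the target for $X$. So we may assume that $X$ is finite.

Write $\Phi(a)=(g_a,h_a,(\varphi(x_a),t_a))$. By (4), the first two components have kernels $I$ and $J$. By Proposition 4.3 and Lemma 3.1(1), the third has kernel $P'$. Putting $K=I\cap J$, we must show that $K\cap P'=0$.

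The additive group $J/K\cong P/I$ is a subgroup of $\Gamma$, so it is free. By (2), $K$ is central in $(J,+)$. This central extension of a free group splits as a direct product, so $J'\cap K=0$. Symmetrically, $I'\cap K=0$.

Let $a\in K\cap P'$, and write $a=u+v$ with $u\in I'$ and $v\in J'$. Then $v=-u+a\in I\cap J'=K\cap J'=0$. Hence $a=u\in K\cap I'=0$.

### The image of $\Phi$

Let $X$ be finite, and identify $R$ with $\mathcal R$ through $\varphi$. For $a,b\in F$,
$$(\mu(g_a)-t_a)(\mu(g_b)-1)=0,\qquad(\nu(h_b)-1)(\nu(h_a)-t_a)=0 .$$
Indeed, in each product the first factor has zero first column and the second factor has zero second row.

Since $g_{a+b}=g_ag_b$ and $h_{a+b}=h_bh_a$, these equations say that $a\mapsto\mu(g_a)$ and $a\mapsto\nu(h_a)$ satisfy the last rule in (3). The other two rules are clear. So they induce $k$-algebra homomorphisms $\mathcal R\to T$, sending $z_i$ to $\mu(\gamma_i)-1$ and to $\nu(\gamma_i)-1$ respectively.

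These homomorphisms are the substitutions $x\mapsto x[\mu]$ and $x\mapsto x[\nu]$, which are therefore well defined. It also follows that $\Phi(F)$ lies in the set described in Theorem B.

Conversely, let $(g,h,(x,t))$ lie in that set. The diagonal entries of $x[\mu]$ are $\varepsilon_1(x)$ and $\varepsilon_0(x)$. So $\varepsilon_1(x)=t$ and $\varepsilon_0(x)=1$.

Choose $b\in F$ with $t_b=t$. By Lemma 4.4, $x-x_b=x_u-1$ for some $u\in P$. Then $a=u+b$ satisfies $x_a=x$ and $t_a=t$. Hence $\mu(g_a)=\mu(g)$ and $\nu(h_a)=\nu(h)$.

Magnus' theorem [9] states that $\ker\mu=\Gamma''$. Also $\ker\nu=\Gamma''$, because $\nu$ is obtained from $\mu$ by composing with two anti-automorphisms: reversal of words in $\Gamma$, and exchange of the diagonal entries in $T$. Therefore
$$(g,h,(x,t))\in\Phi(a)\circ\bigl(\Gamma''\times\Gamma''\times\{(1,1)\}\bigr).$$

The three components of $\Phi$ map $J$ onto $\Gamma'$, onto $1$, and into an abelian additive subgroup, respectively. So $\Phi(J')=\Gamma''\times1\times\{(1,1)\}$. Likewise $\Phi(I')=1\times\Gamma''\times\{(1,1)\}$. Thus $(g,h,(x,t))\in\Phi(F)$. This proves Theorem B. ∎

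### Proof of Theorem A

The three factors are two-sided, and the identities (1) pass to products, sub-skew braces and quotients. Conversely, every two-sided skew brace is a quotient of a free one, and Theorem B embeds the free one in such a product. ∎

### Proof of Corollary C

An identity $u=v$ holds in all two-sided skew braces exactly when $a=u-v$ is zero in the free one on the variables involved. By Theorem B, this means that $g_a=h_a=1$ and $\varphi(x_a)=1$. The first two conditions are word problems in a free group.

For the third, the constructions in Lemma 4.2 compute from the term $a$ an expression $\varphi(x_a)-1=\alpha(1-H(z))^{-1}\beta$, of some size $m$. Over the fraction field of $k$, the spans of the sets $\{H_w\beta:|w|\le j\}$ increase strictly with $j$ until they become constant. So they are constant from $j=m-1$ on. The series therefore vanishes exactly when $\alpha H_w\beta=0$ for all $|w|<m$. This is a finite check.

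For the second assertion we may assume, using retractions, that $X$ is finite. Free groups are residually finite $p$-groups [12, Section 6.1], which handles the first two factors.

For $e\ge1$ put $Q_e=Q/Q^{p^e}$. Let $S_e$ be obtained from $\widehat S$ by reducing coefficients to $(\mathbb Z/p^e\mathbb Z)[Q_e]$ and discarding monomials of degree greater than $e$. Each $\mathrm{Aff}(S_e,Q_e)$ has $p$-power order. The natural homomorphisms $\mathrm{Aff}(\widehat S,Q)\to\mathrm{Aff}(S_e,Q_e)$ separate points, and Theorem B finishes the proof. ∎

## 6. Proof of Theorem D

**Lemma 6.1.** *Let $A$ be two-sided. For $a\in A$ and $v\in J'$, we have $a\circ v=a+v$ and $v\circ a=v+a$. Moreover, $I'\cap J'\subseteq Z(A)$.*

*Proof.* For $u\in J$ we have $\lambda_a(u)=a*u+u$ and $\rho_a(u)=u+u*a$. The elements $a*u$ and $u*a$ lie in $I\cap J$, which is central in $(J,+)$. So the automorphisms $\lambda_a$ and $\rho_a$ fix every commutator of elements of $J$. This is the first assertion.

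Applied to $A_{\rm op}$, it gives $a\circ v=v+a$ and $v\circ a=a+v$ for $v\in I'$. The second assertion follows. ∎

**Proposition 6.2.** *Let $A$ be a finite two-sided skew brace with a unique minimal nonzero ideal $Y$. Suppose that $Z(A)=0$ and $J'\neq0$. Then $I$ is central in $(P,+)$, and $A=I+B$ for some trivial sub-skew brace $B$.*

*Proof.* Every nonzero ideal contains $Y$, so $Y\subseteq J'$. By Lemma 6.1, $I'\cap J'=0$. Hence the ideal $I'$ is zero. Together with (2), this shows that $I$ is central in $(P,+)$.

If $I=0$, take $B=A$. Otherwise $Y\subseteq I$. The Sylow subgroups of the abelian group $(I,+)$ are ideals, so $I$ is a $p$-group for some prime $p$.

*Step 1. There is an element $c$ of $p'$-order in $(A,\circ)$ whose additive centralizer $C_I(c)$ in $I$ is zero.*

The group $Q=A/P$ acts on $I$ by additive conjugation. By Lemma 6.1, the fixed points of $Q$ in $Y$ lie in $Z(A)=0$. So the group induced by $Q$ on the nonzero $p$-group $Y$ is not a $p$-group. Thus some $p'$-element of $Q$ acts nontrivially on $Y$. Lift it to a $p'$-element $c$ of $(A,\circ)$.

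The subgroup $C_I(c)$ depends only on the coset $c+P$. Each $\lambda_a$, and each additive or multiplicative conjugation, is an automorphism of $(A,+)$ preserving both $I$ and this coset. So $C_I(c)$ is an ideal. It does not contain $Y$, and hence it is zero.

*Step 2. We have $c*c=0$.*

Let $D$ be the sub-skew brace generated by $c$. Multiplicative centralizers are sub-skew braces, being fixed sets of skew brace automorphisms. So $c$ commutes multiplicatively with all of $D$. The multiplicative centralizer of any element of $D$ then contains $c$, and hence contains $D$. Thus $(D,\circ)$ is abelian.

The group $(D,+)$ is soluble, since $D\cap I$ is abelian and $D/(D\cap I)$ is cyclic. Therefore $\Lambda=(D,+)\rtimes_\lambda(D,\circ)$ is a finite soluble group. It is the product of the abelian subgroups
$$G_0=\{(0,g):g\in D\},\qquad G_1=\{(g,g):g\in D\},$$
both isomorphic to $(D,\circ)$. The elements $c_0=(0,c)$ and $c_1=(c,c)$ have $p'$-order.

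By P. Hall's theorem [12, Section 9.1], every $p'$-element of $\Lambda$ lies in a Hall $p'$-subgroup, and all such subgroups are conjugate. Choose one, $\Pi$, containing $c_0$. Then $c_1\in\Pi^{g_0g_1}$ for some $g_0\in G_0$ and $g_1\in G_1$. As $g_0$ centralizes $c_0$ and $g_1$ centralizes $c_1$, the group $\Pi^{g_0}$ contains both $c_0$ and $c_1$.

This $p'$-group therefore contains $c_1c_0^{-1}=(c,0)$, and also
$$c_0\,(c,0)\,c_0^{-1}\,(c,0)^{-1}=(\lambda_c(c)-c,\,0)=(c*c,\,0).$$
But $c*c$ lies in the $p$-group $I$. Hence $c*c=0$.

*Step 3. Construction of $B$.*

By Step 2, $\lambda_c(c)=\rho_c(c)=c$. So for all $b\in A$,
$$\lambda_c\rho_c(b)=-c+c\circ b\circ c-c=\rho_c\lambda_c(b).$$
Thus $E=\langle\lambda_c,\rho_c\rangle$ is an abelian $p'$-group of automorphisms of $(A,+)$. It preserves $I$ and acts trivially on $A/I$.

We use the following standard fact [6, Corollary 3.28]. Suppose a finite soluble group acts on a finite group and preserves a normal subgroup of order coprime to its own. Then every fixed point in the quotient lifts to a fixed point.

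This gives $A=I+B$, where
$$B=\{b\in A: c\circ b=c+b,\ \ b\circ c=b+c\}$$
is the additive subgroup of fixed points of $E$.

Let $u,v\in B$. Using $u\circ v=u+u*v+v$, we compute
$$\begin{aligned}(u\circ c)\circ v&=(u+c)\circ v=u\circ v-v+c+v=u+u*v+c+v,\\ u\circ(c\circ v)&=u\circ(c+v)=u+c-u+u\circ v=u+c+u*v+v.\end{aligned}$$
Hence $u*v\in C_I(c)=0$. So the two operations agree on $B$, and $B$ is a trivial sub-skew brace. ∎

### Proof of Theorem D(1)

Let $\mathcal V$ be a variety of groups containing all metabelian groups. Since $A/Z_\infty(A)$ has zero centre, it suffices to prove the following statement.

> If $A$ is finite and two-sided, $Z(A)=0$ and $(A,\circ)\in\mathcal V$, then $(A,+)\in\mathcal V$.

Suppose first that $A$ has a unique minimal nonzero ideal. If $I'=J'=0$, then $P'=0$ and $(A,+)$ is metabelian. Otherwise, replacing $A$ by $A_{\rm op}$ if necessary, we may assume that $J'\ne0$.

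Take $B$ as in Proposition 6.2. Then $(A,+)$ is a quotient of the semidirect product $I\rtimes B$ formed with additive conjugation. This product embeds in $B\times(I\rtimes Q)$ by $(u,b)\mapsto(b,(u,t_b))$. Here $B$ is a subgroup of $(A,\circ)$, and $I\rtimes Q$ is metabelian. So $(A,+)\in\mathcal V$.

In general, let $V$ be the least normal subgroup of $(A,+)$ with quotient in $\mathcal V$. It is characteristic, so it is an ideal. Suppose that $V\neq0$. Choose a minimal nonzero ideal $Y\subseteq V$, and an ideal $W$ maximal subject to $W\cap Y=0$. The image of $Y$ is then the unique minimal nonzero ideal of $A/W$.

If $Z(A/W)$ were nonzero, it would contain this image. For $y\in Y$ and $a\in A$, the elements $a*y$, $y*a$ and $[a,y]$ would then lie in $W\cap Y=0$. This would give $Y\subseteq Z(A)$, which is impossible.

So $Z(A/W)=0$, and the first case gives $(A/W,+)\in\mathcal V$. Hence $Y\subseteq V\subseteq W$, a contradiction. ∎

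### Proof of Theorem D(2)

Put $m=2^n$. Let $S$ be the ring of strictly upper triangular $(m+1)\times(m+1)$ matrices over $\mathbb F_p$, so that $S^m\ne0=S^{m+1}$. Under $r\circ r'=r+r'+rr'$, the set $S$ is a group $U$ isomorphic to the unitriangular group. Its $j$-th derived subgroup is $S^{2^j}$.

Consider the sub-skew brace
$$\widetilde A=\{(r,s)\in S\times S:r-s\in S^2\}$$
of the product of $\mathrm{Triv}(U)$ and the radical ring $S$. Its operations are
$$(r,s)+(r',s')=(r\circ r',\,s+s'),\qquad(r,s)\circ(r',s')=(r\circ r',\,s\circ s').$$
The subgroup $\Delta=\{(s,s):s\in S^m\}$ lies in $Z(\widetilde A)$, so it is an ideal. Put $A=\widetilde A/\Delta$. This is a two-sided skew brace of $p$-power order.

The group $(\widetilde A,+)$ projects onto $U$ in the first coordinate and is abelian in the second. So its $n$-th derived subgroup is $S^m\times0$. This subgroup is nonzero and abelian, and it meets $\Delta$ trivially. Hence $(A,+)$ has derived length exactly $n+1$.

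For the multiplicative group, consider the subgroups
$$K_i=\{(r,s)\in S^i\times S^i:r-s\in S^{i+1}\}.$$
We have $K_1=\widetilde A$ and $K_m=\Delta$. For $r,r'\in S^i$, their commutator in $U$ is congruent to $rr'-r'r$ modulo $S^{2i+1}$. This residue depends only on $r$ and $r'$ modulo $S^{i+1}$. So the multiplicative derived subgroup of $K_i$ lies in $K_{2i}$.

The $n$-th derived subgroup of $(\widetilde A,\circ)$ therefore lies in $\Delta$. So $(A,\circ)$ has derived length at most $n$. By Trappeniers' bound, its derived length is exactly $n$. ∎

## 7. Every ingredient of Theorem A is needed

**The first two factors.** The identity $[a*_{\rm op}b,\,c*_{\rm op}d]=0$ holds in all almost trivial and all affine skew braces. It fails in $\mathrm{Triv}(G)$ whenever $G$ is not metabelian. So the trivial factor cannot be omitted. The identity $[a*b,\,c*d]=0$ shows the same for the almost trivial factor.

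**The affine factor.** The identity $[a*a,\,a]=0$ holds in radical rings. It also holds in trivial and almost trivial skew braces, where $a*a=0$. Now take $a=(1+z_i,t_i)\in\mathrm{Aff}(\widehat S,Q)$. By Lemma 3.1(3),
$$a*a=(1+s,1),\qquad s=t_i^{-1}(z_i-\tau_i)z_i .$$
Hence $a+a*a-a=(1+t_is,1)\neq a*a$. So the affine factor can be neither omitted nor replaced by a radical ring. In particular, the weakly trivial skew braces and the radical rings together generate a proper subvariety of the two-sided skew braces.

**Quotients.** Let $A$ be a sub-skew brace of a product as in Theorem A, and suppose that $(A,\circ)$ has derived length $n\ge2$. The three projections of $A$ have additive derived length at most $n$, $n$ and $2$, respectively. So $(A,+)$ has derived length at most $n$. For $n\ge2$, the examples of Theorem D(2) therefore embed in no such product.
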